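\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The borderline codimension]{On the borderline codimension in the fully nonlinear Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez, Li and Nguyen determined when the maximal solution of $f(\lambda(-A^u))=1$ blows up along a submanifold, except in one borderline codimension, where they conjectured that it does not. We prove that their conjecture holds for a given cone if and only if the cone satisfies an Osgood type condition. Every convex cone satisfies it, and the submanifold is then removable. This completes the classification for the $\sigma_\ell$ equations. For non-convex cones the conjecture can fail in every codimension $k\ge2$. When $f$ is H\"older continuous, we characterize both blow-up and completeness by a first-order differential inequality.
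\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a domain. For $u>0$, let $A^u$ be the Schouten tensor of $g_u=u^{4/(n-2)}|dx|^2$, regarded as an endomorphism. This paper concerns the boundary behavior of solutions of
\begin{equation}\label{eq:main}
f(\lambda(-A^u))=1,\qquad u>0\quad\text{in }\Omega,
\end{equation}
where $\lambda(\cdot)$ is the vector of eigenvalues. Let $\Gamma_n$ be the positive orthant. As in \cite{GLN}, we assume:
\begin{gather}
\Gamma\ne\emptyset\text{ is an open symmetric cone with }\Gamma+\Gamma_n\subset\Gamma\ne\R^n;\label{eq:cone}\\
\begin{gathered}
f\in C(\overline\Gamma)\text{ is symmetric, nondecreasing in each variable,}\\
\text{homogeneous of degree one, positive in }\Gamma\text{ and zero on }\partial\Gamma.
\end{gathered}\label{eq:f}
\end{gather}
Neither convexity of $\Gamma$ nor concavity of $f$ is required. We set $f=0$ outside $\Gamma$, so that $f$ is continuous and nondecreasing on $\R^n$. The main examples are $f=\sigma_\ell^{1/\ell}$ on the G\aa rding cones $\Gamma_\ell$, and the corresponding functions of the Ricci tensor.

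For $f=\sigma_1$, Loewner and Nirenberg \cite{LN} showed that the maximal solution blows up along a submanifold of dimension greater than $(n-2)/2$, and does not when the dimension is smaller. They conjectured that there is no blow-up in dimension exactly $(n-2)/2$. This was proved by Aviles \cite{Av} and V\'eron \cite{Ve}. A capacity criterion for general sets is due to Labutin \cite{La}.

The fully nonlinear theory was developed by Gonz\'alez, Li and Nguyen \cite{GLN}. It uses viscosity solutions, which need not be differentiable \cite{LiNg}. In codimension $k$ the model is $\mathbb H^{n-k+1}\times\mathbb S^{k-1}$, for which $\lambda(-A)$ is a positive multiple of
\[
v_k=(\underbrace{1,\dots,1}_{n-k+1},\underbrace{-1,\dots,-1}_{k-1}).
\]
By \cite[Theorem 1.6]{GLN}, a nonzero maximal solution blows up along a submanifold of codimension $k$ if $v_k\in\Gamma$, and is bounded near it if $v_k\notin\overline\Gamma$. The authors conjectured that there is no blow-up when $v_k\in\partial\Gamma$. Sui \cite{S1} proved the analogue of their theorem for the $\sigma_\ell$-Ricci equations. In \cite{S2}, Sui recently settled the borderline case for classical solutions of those equations, by means of a supporting hyperplane of the cone. The borderline case for the Schouten tensor is recorded there as unresolved.

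Our aim is to decide the conjecture for all cones \eqref{eq:cone}. We first fix the terminology.

\begin{Def}
A positive upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{eq:main} if $f(\lambda(-A^\varphi))\ge1$ at every point where a $C^2$ function $\varphi$ touches $u$ from above. \emph{Supersolutions} are defined symmetrically, and a \emph{solution} is both.
\end{Def}

Let $\Omega_j$ be an exhaustion of $\Omega$ by smooth bounded domains. By \cite[Theorem 1.1]{GLN}, each $\Omega_j$ carries a unique solution $u_j$ that tends to infinity at $\partial\Omega_j$. The decreasing limit $u_\Omega=\lim u_j\ge0$ is the \emph{maximal solution}.

Throughout, $\Sigma\subset\partial\Omega$ is a compact connected $C^2$ submanifold without boundary, of codimension $k$ and dimension $p=n-k$, such that $\partial\Omega\setminus\Sigma$ is compact. If $v_k\notin\Gamma$, then $k\ge2$, and so $\Omega$ contains a punctured neighborhood of $\Sigma$.

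\begin{Def}
$\Sigma$ is \emph{regular} if $u_\Omega(x)\to\infty$ as $x\to\Sigma$. A metric is \emph{complete at} $\Sigma$ if every curve tending to $\Sigma$ has infinite length.
\end{Def}

The answer is determined by a two-dimensional slice of $\Gamma$ through $v_k$. For $\tau\in\R$ and $y>-1$, put $\beta(y)=(1-y)/(1+y)$ and
\[
V(\tau,y)=\big(1+\tau,\underbrace{\beta(y),\dots,\beta(y)}_{p},\underbrace{-1,\dots,-1}_{k-1}\big).
\]
Thus $V(0,0)=v_k$. For $y\ge0$, let
\[
\psi(y)=\inf\{\tau\ge0: V(\tau,y)\in\Gamma\}\in[0,\infty].
\]
This function is nondecreasing. With the conventions $1/0=\infty$ and $1/\infty=0$, consider the condition
\begin{equation}\label{eq:O}
\int_0^{1/2}\frac{y\,dy}{\psi(y)}<\infty .
\end{equation}
Our first result says that the conjecture holds for $\Gamma$ exactly when \eqref{eq:O} does.

\begin{Thm}\label{thm:cone}
Let $\Gamma$ satisfy \eqref{eq:cone}, and let $v_k\in\partial\Gamma$.
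\begin{itemize}
\item[(a)] Suppose that \eqref{eq:O} holds. Then, for every $f$ satisfying \eqref{eq:f} and every $\Sigma$, each subsolution in a punctured neighborhood of $\Sigma$ is bounded near $\Sigma$. In particular, $\Sigma$ is not regular.
\item[(b)] Suppose that \eqref{eq:O} fails. Then there is an $f$ satisfying \eqref{eq:f} for which every round sphere $\Sigma$ of codimension $k$ (a point, if $k=n$) is regular, provided $u_\Omega\not\equiv0$.
\end{itemize}
\end{Thm}

When \eqref{eq:O} fails, the outcome may depend on $f$. We determine it under the assumption that, for some $C,\alpha>0$,
\begin{equation}\label{eq:H}
f(V(\tau,0))\le C\tau^\alpha\qquad\text{for }0\le\tau\le1 .
\end{equation}
This holds whenever $f$ is H\"older continuous at $v_k\in\partial\Gamma$. By a \emph{profile} we mean a nondecreasing function $y:(-\infty,z_0)\to(0,1)$, for some $z_0\in\R$, such that
\begin{equation}\label{eq:R}
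f\Big(V\Big(\frac{2yy'}{1-y^2},\,y\Big)\Big)\ge e^{2z}\qquad\text{for a.e. }z<z_0 .
\end{equation}

\begin{Thm}\label{thm:pair}
Assume \eqref{eq:cone}, \eqref{eq:f}, \eqref{eq:H}, $v_k\in\partial\Gamma$ and $u_\Omega\not\equiv0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Sigma$ is regular;
\item[(ii)] some subsolution in a punctured neighborhood of $\Sigma$ is unbounded near $\Sigma$;
\item[(iii)] a profile exists.
\end{itemize}
Moreover, $g_{u_\Omega}$ is complete at $\Sigma$ if and only if some profile satisfies
\begin{equation}\label{eq:C}
\int_{-\infty}\frac{e^z}{y(z)}\,dz=\infty .
\end{equation}
In particular, both properties depend only on $f$ and $k$.
\end{Thm}

For convex cones we obtain the full analogue of the Loewner--Nirenberg--Aviles--V\'eron theorem.

\begin{Thm}\label{thm:convex}
Assume \eqref{eq:cone} and \eqref{eq:f}, and let $\Gamma$ be convex.
\begin{itemize}
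\item[(a)] If $v_k\notin\Gamma$, then $\Sigma$ is removable, that is, $u_\Omega=u_{\Omega\cup\Sigma}$ in $\Omega$.
\item[(b)] Let $\Omega$ be bounded, and let $\partial\Omega$ be a finite disjoint union of compact connected $C^2$ submanifolds of codimensions $k_i$. Then \eqref{eq:main} has a solution with $g_u$ complete if and only if $v_{k_i}\in\Gamma$ for every $i$.
\end{itemize}
\end{Thm}

\begin{Rk}
Explicit counterexamples to the conjecture, for all $2\le k\le n$, are given in Example \ref{ex:counter}. In Example \ref{ex:dep}, the same submanifold is regular for one $f$ and not for another $f$ on the same cone. Assumption \eqref{eq:H} serves only to absorb the curvature of $\Sigma$. We do not know whether it can be dropped from Theorem \ref{thm:pair}.
\end{Rk}

The proofs use functions of the distance $r$ to $\Sigma$. For such a function, the eigenvalues lie between two explicit vectors in the slice $V$, and monotonicity of $f$ reduces the equation to an implicit ordinary differential inequality. A reduction of this kind is used for exterior Dirichlet problems in \cite{JLL}. In the borderline case there is no room for the $O(r)$ gap between the two vectors, and without convexity there may be no supporting hyperplane. We close the gap by reparametrizing the profile. For the converse, we show that the maximum of an unbounded subsolution over the tubes around $\Sigma$ is eventually convex in $\log r$, and we read off a profile from its slope. The preliminary estimate $u=o(r^{-(n-2)/2})$, and the use of a supporting hyperplane when $\Gamma$ is convex, follow \cite{S2}.

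Section \ref{sec:2} contains the one-dimensional analysis. The theorems are proved in Subsection \ref{sub:proofs}, and Subsection \ref{sub:appl} gives applications and examples.

\section{Functions of the distance}\label{sec:2}

Write $g_u=e^{2w}|dx|^2$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:w}
f(\lambda(W[w]))=e^{2w},\qquad W[w]=D^2w-Dw\otimes Dw+\tfrac12|Dw|^2I .
\end{equation}
We apply the terms of the introduction to $w$ as well as to $u$. If $w$ is a subsolution, then so is $w-c$ for every constant $c\ge0$. We need three facts from \cite[Proposition 2.2, Lemma 3.1 and Section 4]{GLN}.
\begin{itemize}
\item[(F1)] A subsolution that lies below a supersolution on the boundary of a bounded domain lies below it inside.
\item[(F2)] Either $u_\Omega\equiv0$, or $u_\Omega$ is a positive, locally Lipschitz solution. The latter holds if $\Omega$ is bounded. The function $u_\Omega$ decreases as $\Omega$ increases, and by (F1) it dominates every subsolution in $\Omega$.
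\item[(F3)] Every subsolution in $\Omega$ satisfies $e^{w}\le C(f)/\operatorname{dist}(\cdot,\partial\Omega)$.
\end{itemize}
By (F2), applied to a punctured tube, it suffices to consider continuous subsolutions in Theorem \ref{thm:cone}(a) and Theorem \ref{thm:pair}(ii).

Let $r=\operatorname{dist}(\cdot,\Sigma)$ and $t=-\log r$. For a function $\phi(t)$, we write
\begin{equation}\label{eq:ytau}
y=-\phi'(t),\qquad \tau=\frac{2\phi''(t)}{1-y^2}.
\end{equation}

\begin{Lem}\label{lem:eig}
There is $L\ge1$, depending on $\Sigma$, such that the following holds for small $r$. If $\phi\in C^2$, then the eigenvalues of $r^2W[t+\phi(t)]$ are
\begin{equation}\label{eq:eig}
\begin{gathered}
\phi''+\tfrac12(1-y^2),\qquad -\tfrac12(1-y^2)\quad(k-1\text{ times}),\\
\tfrac12(1-y)^2+(1-y)\epsilon_i\quad(1\le i\le p),
\end{gathered}
\end{equation}
where $|\epsilon_i|\le Lr/9$. If $0\le y<1$, then
\begin{equation}\label{eq:sand}
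f(V(\tau,y+Lr))\le \frac{2r^2}{1-y^2}\,f\big(\lambda(W[t+\phi])\big)\le f(V(\tau,y-Lr)).
\end{equation}
\end{Lem}

\begin{proof}
For small $r>0$, the function $r$ is $C^2$. Its Hessian has the eigenvalue $0$ in the direction $Dr$, the eigenvalue $1/r$ with multiplicity $k-1$, and $p$ further eigenvalues that are bounded; see \cite{Fo,AS}. With $\xi=1-y$, differentiation gives
\[
r^2W[t+\phi]=(\phi''+\xi-\xi^2)\,Dr\otimes Dr-\xi\, rD^2r+\tfrac12\xi^2I .
\]
This proves \eqref{eq:eig}. Divide the eigenvalues by $(1-y^2)/2$. The first becomes $1+\tau$, the next $k-1$ become $-1$, and the others differ from $\beta(y)$ by at most $2Lr/9$. Since $\beta'\le-2/9$ on $(-1,2]$, these last entries lie between $\beta(y+Lr)$ and $\beta(y-Lr)$. Monotonicity and homogeneity of $f$ now give \eqref{eq:sand}.
\end{proof}

For a continuous subsolution $w$ in a punctured neighborhood of $\Sigma$, define, for large $t$,
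\[
m(t)=\max_{\{r=e^{-t}\}}w-t .
\]
This function is continuous.

\begin{Lem}\label{lem:max}
Let $v_k\notin\Gamma$. There is $t_0$ such that:
\begin{itemize}
\item[(i)] if $\phi\in C^2$, and $m-\phi$ has a local maximum at some $t>t_0$ where $0\le y<1$, then $f(V(\tau,y-Lr))\ge e^{2m(t)}$;
\item[(ii)] for $0<a\le1$, the function $m+at$ has no local maximum at a point $t>t_0$ with $Lr\le a$;
\item[(iii)] $m(t)\to-\infty$ as $t\to\infty$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $m-\phi$ has a local maximum at $t$. Choose a point of $\{r=e^{-t}\}$ where $w$ attains its maximum over this set. Then $w-(t+\phi)$ has a local maximum at that point, and hence
\begin{equation}\label{eq:touch}
f\big(\lambda(r^2W[t+\phi])\big)\ge e^{2m(t)} .
\end{equation}
Together with \eqref{eq:sand}, this gives (i).

For (ii), take $\phi=-at$. If $a<1$, then $V(0,a-Lr)\le v_k$ componentwise, so $f$ vanishes at this vector, contrary to (i). If $a=1$, then $W[t+\phi]=0$, contrary to \eqref{eq:touch}.

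For (iii), note that $m$ is bounded above by (F3). Suppose that $\ell=\limsup_{t\to\infty}m$ is finite, and take $t_j\to\infty$ with $m(t_j)\to\ell$. Fix $\epsilon>0$. For large $j$, the function $m-\epsilon(t-t_j)^2$ attains its maximum over $|t-t_j|\le1$ at an interior point, and $m\ge m(t_j)$ there. By \eqref{eq:eig} and \eqref{eq:touch},
\[
f\big(\tfrac12v_k+O(\epsilon)+O(e^{-t_j})\big)\ge e^{2m(t_j)}.
\]
Letting $j\to\infty$ and then $\epsilon\to0$ gives $0\ge e^{2\ell}$, which is absurd.
\end{proof}

We shall repeatedly use the following elementary fact.
\begin{itemize}
\item[(M)] Let $h$ be continuous on a half-line $[t_0,\infty)$, with no interior local maximum. If $h(t_1)<h(t_2)$ for some $t_1<t_2$, then $h$ is nondecreasing on $[t_2,\infty)$. In particular, if $h\to-\infty$, then $h$ is nonincreasing.
\end{itemize}

\begin{Pro}\label{pro:bdd}
Suppose that $v_k\notin\Gamma$ and that \eqref{eq:O} holds. Then every continuous subsolution $w$ in a punctured neighborhood of $\Sigma$ is bounded above near $\Sigma$.
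\end{Pro}

\begin{proof}
By \eqref{eq:O}, $\psi>0$ on $(0,1)$. For $0<y<1$, set
\[
\psi_1(y)=\min\{\psi(y/2),\,y\},\qquad \chi(y)=\frac1{2y}\int_0^y\psi_1 .
\]
The function $\chi$ is continuous, and $\frac14\psi_1(y/2)\le\chi(y)\le\frac12\psi_1(y)$. Therefore
\[
0<\chi(y)<\psi(y/2),\qquad \chi(y)\le\frac y2,\qquad \int_0^1\frac{y\,dy}{\chi(y)}<\infty .
\]
Solve by quadrature
\begin{equation}\label{eq:Y}
Y'=-\tfrac12(1-Y^2)\chi(Y)
\end{equation}
with $Y(0)=\frac12$. The solution is a decreasing $C^1$ bijection from $\R$ onto $(0,1)$. It satisfies $Y(t)\ge\frac12e^{-t/4}$ for $t\ge0$, and
\[
\int_0^\infty Y\,dt=\int_0^{1/2}\frac{2y\,dy}{(1-y^2)\chi(y)}<\infty .
\]
Enlarge $t_0$ so that $Y(t)\ge2Le^{-t}$ for $t\ge t_0$. For $T\ge0$, let
\[
\phi_T(t)=-\int_{t_0}^tY(s-T)\,ds .
\]
For this function and $t\ge t_0$, we have $y=Y(t-T)\ge2Lr$ and
\[
\tau=\chi(y)<\psi(y/2)\le\psi(y-Lr).
\]
Thus $V(\tau,y-Lr)\notin\Gamma$. By Lemma \ref{lem:max}(i), $m-\phi_T$ has no local maximum in $(t_0,\infty)$. It tends to $-\infty$, by Lemma \ref{lem:max}(iii) and the boundedness of $\phi_T$. By (M), $m(t)\le m(t_0)+\phi_T(t)$ for $t\ge t_0$.

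As $T\to\infty$, $\phi_T(t)\to t_0-t$. Hence $m(t)+t\le m(t_0)+t_0$, as required.
\end{proof}

For the rest of this section we assume $v_k\in\partial\Gamma$ and \eqref{eq:H}. For $y\ge0$, define
\[
G(y,z)=\inf\{\tau\ge0: f(V(\tau,y))\ge e^{2z}\}\in(0,\infty].
\]
Then $f(V(\tau,y))\ge e^{2z}$ if and only if $\tau\ge G(y,z)$. The function $G$ is lower semicontinuous and nondecreasing in both variables. By \eqref{eq:H}, there is $c_0>0$ such that
\begin{equation}\label{eq:Glow}
G(y,z)\ge c_0e^{qz}\quad\text{for }z\le0,\qquad q=2/\alpha .
\end{equation}
To $y\in(0,1)$ we associate $E=-\log(1-y^2)>0$, and we pair $y_1$ with $E_1$ and $\hat y$ with $\hat E$ in the same way. Inequality \eqref{eq:R} then reads
\[
E'(z)\ge G(y(z),z).
\]
Fix $M=q+2$. The next lemma turns a small favorable error in this inequality into an unfavorable one.

\begin{Lem}\label{lem:stab}
Let $y:(-\infty,z_0)\to(0,1)$ be nondecreasing, with
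\[
E'\ge G\big((y-e^{Mz})^+,z\big)\quad\text{a.e.}
\]
Then there is a profile $\hat y:(-\infty,z_1]\to(0,\frac12]$ that is locally absolutely continuous, tends to $0$ at $-\infty$, and satisfies
\[
\hat E'\ge G(\hat y+e^{Mz},z)\quad\text{a.e.},\qquad \hat y(z)\le y(z+1).
\]
In particular, $\hat y$ satisfies \eqref{eq:C} if $y$ does.
\end{Lem}

\begin{proof}
All assertions below concern sufficiently negative $z$. Put
\[
\gamma(z)=G\big((y(z)-e^{Mz})^+,z\big),\qquad E_1(z)=\int_{-\infty}^z\gamma .
\]
Since $E$ is positive and nondecreasing, $E_1\le E$, and so $y_1\le y$. Also, $E_1\to0$ at $-\infty$, and $E_1\ge c_0e^{qz}/q$ by \eqref{eq:Glow}. Set
\[
\zeta=z+e^z\in[z,z+1],\qquad K=2(e^M+1),\qquad \hat E(z)=E_1(\zeta)-Ke^{Mz}.
\]
Then $\hat E>0$, $\hat E\to0$ at $-\infty$, and $\hat y(z)\le y(z+1)$. As $M>q+1$,
\[
\hat E'=(1+e^z)\gamma(\zeta)-KMe^{Mz}\ge\gamma(\zeta)+c_0e^{(q+1)z}-KMe^{Mz}\ge\gamma(\zeta).
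\]
Since $dE/dy\le2$ for $y\le\frac12$, we have $y_1(\zeta)-\hat y(z)\ge\frac K2e^{Mz}$. Consequently
\[
y(\zeta)-e^{M\zeta}\ge\hat y(z)+e^{Mz}.
\]
By the monotonicity of $G$, $\gamma(\zeta)\ge G(\hat y(z)+e^{Mz},z)$.
\end{proof}

\begin{Pro}\label{pro:sub}
If a profile exists, then there is a continuous subsolution $\underline w$ in a punctured neighborhood of $\Sigma$ that tends to $\infty$ at $\Sigma$. If the profile satisfies \eqref{eq:C}, then $e^{2\underline w}|dx|^2$ is complete at $\Sigma$.
\end{Pro}

\begin{proof}
Apply Lemma \ref{lem:stab} to the profile, and solve $\phi'=-\hat y(\phi)$, $\phi(0)=z_1$, by quadrature on $[0,\infty)$. Then $\phi\to-\infty$ and $\phi'\to0$. In particular $\phi=o(t)$, so that $Lr\le e^{M\phi}$ for large $t$. The function $\phi'$ is locally absolutely continuous. In the notation \eqref{eq:ytau},
\begin{equation}\label{eq:ae}
\tau=\hat E'(\phi)\ge G(y+Lr,\phi)\qquad\text{for a.e. large }t .
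\end{equation}

Let $\underline w=t+\phi(t)-\log2$. This function tends to $\infty$ at $\Sigma$. To see that it is a subsolution, let $\Phi\in C^2$ touch it from above at $x_*$. Denote values at $x_*$ by a star, and set $\tau_*=G(y_*+Lr_*,\phi_*)$.

Take any real $\sigma<\tau_*$. By \eqref{eq:ae} and the lower semicontinuity of $G$, we have $\phi''\ge\frac12(1-y_*^2)\sigma$ a.e.\ near $t_*$. Let $P$ be the quadratic polynomial with this second derivative and with the same value and slope as $\phi$ at $t_*$. Then $P\le\phi$ near $t_*$, and hence $W[\Phi]\ge W[t+P]$ at $x_*$. By \eqref{eq:eig}, this forces $\tau_*<\infty$. Applying \eqref{eq:sand} to $P$ and letting $\sigma\uparrow\tau_*$, we obtain
\[
r_*^2f(\lambda(W[\Phi]))\ge\frac{1-y_*^2}{2}\,e^{2\phi_*}\ge\frac14e^{2\phi_*}=r_*^2e^{2\underline w(x_*)} .
\]

Finally, since $|Dr|=1$, a curve tending to $\Sigma$ has length at least a tail of the integral
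\[
\frac12\int^\infty e^{\phi}\,dt=\frac12\int_{-\infty}\frac{e^z}{\hat y(z)}\,dz .
\]
This proves the last assertion.
\end{proof}

\begin{Pro}\label{pro:conv}
Suppose that a continuous subsolution $w$ is unbounded above near $\Sigma$. Then a profile exists. If $e^{2w}|dx|^2$ is complete at $\Sigma$, then some profile satisfies \eqref{eq:C}.
\end{Pro}

\begin{proof}
\emph{Step 1: slope bounds.} Since $m+t$ is unbounded above, there are large $t_1<t_2$ and $b\in[\frac12,1)$ with $m(t_1)+bt_1<m(t_2)+bt_2$. By Lemma \ref{lem:max}(ii) and (M), $m+bt$ is eventually nondecreasing. Let
\[
a_\infty=\inf\{a>0: m+at\text{ is eventually nondecreasing}\}.
\]

If $a_\infty>0$, put $a=a_\infty/2$. Then $m+at$ is eventually nonincreasing, again by Lemma \ref{lem:max}(ii) and (M).

If $a_\infty=0$, then $m=o(t)$. For $\phi=2Le^{-t}$ and large $t$, we have $y=2Lr$ and $\tau\le8Lr$. By \eqref{eq:H},
\[
f(V(\tau,y-Lr))\le C(8Lr)^\alpha<e^{2m(t)} .
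\]
So $m-2Le^{-t}$ has no local maximum for large $t$. It tends to $-\infty$, and is therefore eventually nonincreasing.

In both cases, $m$ is Lipschitz for large $t$, and
\begin{equation}\label{eq:slope}
2Le^{-t}\le-m'(t)\le b\quad\text{a.e.}
\end{equation}

\emph{Step 2: convexity.} Consider a chord of the graph of $m$ over an interval of length at most $\log2$, lying in the range of \eqref{eq:slope}. Its slope $-a'$ satisfies $Lr\le a'\le b$ throughout the interval. By Lemma \ref{lem:max}(ii), $m$ lies below the chord. Hence $m$ is convex and strictly decreasing for large $t$.

Let $y$ and $\tau$ be given by \eqref{eq:ytau} with $\phi=m$, using the right derivative. At almost every point, $m$ has a second-order Taylor expansion. At such a point $t_*$, apply Lemma \ref{lem:max}(i) to the Taylor polynomial plus $\epsilon(t-t_*)^2$, and let $\epsilon\to0$. This gives $\tau\ge G(y-Lr,m)$.

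Now use $z=m(t)$ as the variable. This change of variable is locally bi-Lipschitz. The function $y$ is nondecreasing in $z$, and $E'(z)=\tau$ a.e. Thus, for sufficiently negative $z$,
\begin{equation}\label{eq:almost}
E'(z)\ge G(y-Lr,z)\quad\text{a.e.}
\end{equation}

\emph{Step 3: the profile.} Suppose first that $a_\infty=0$. Then $Lr\le e^{Mz}$ for sufficiently negative $z$, and $y-Lr\ge0$. So \eqref{eq:almost} allows us to apply Lemma \ref{lem:stab}, which yields a profile $\hat y$. A normal segment ending on $\Sigma$ has length at most
\[
\int^\infty e^{m}\,dt=\int_{-\infty}\frac{e^z}{y(z)}\,dz .
\]
If the metric is complete at $\Sigma$, this integral diverges, and $\hat y$ satisfies \eqref{eq:C}.

Suppose next that $a_\infty>0$. Then $y\ge a$, so the last integral converges and the metric is not complete at $\Sigma$. Eventually $y-Lr\ge a/2$. By \eqref{eq:almost}, $E_1(z)=\int_{-\infty}^zG(a/2,\zeta)\,d\zeta$ is finite for sufficiently negative $z$. It is positive and tends to $0$ at $-\infty$. Once $y_1\le a/2$, we have $E_1'\ge G(y_1,z)$, so $y_1$ is a profile.
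\end{proof}

\section{Proofs of the theorems and some applications}

\subsection{Proofs of the theorems}\label{sub:proofs}

We first pass from local subsolutions to the maximal solution. If $u_\Omega\not\equiv0$, write $g_{u_\Omega}=e^{2w_\Omega}|dx|^2$.

\begin{Lem}\label{lem:cmp}
Let $u_\Omega\not\equiv0$, and let $\underline w$ be a continuous subsolution in $\Omega\cap\{r<2r_1\}$, with $r_1$ small. Then $w_\Omega\ge\underline w-C$ in $\Omega\cap\{r\le r_1\}$ for some constant $C$.
\end{Lem}

\begin{proof}
The set $S=\Omega\cap\{r=r_1\}$ is compact. Choose $C\ge0$ with $\underline w-C\le w_\Omega$ on $S$. For large $j$, the solution $w_j$ in $\Omega_j$ satisfies $w_j\ge w_\Omega$ on $S$ and tends to $\infty$ at $\partial\Omega_j$. By (F1), $w_j\ge\underline w-C$ in $\Omega_j\cap\{r<r_1\}$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Part (a) is Proposition \ref{pro:bdd}. For (b), we construct a metric first and then choose $f$.

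Since \eqref{eq:O} fails, $\psi$ is finite on $(0,3y_0]$ for some $y_0\le\frac14$. On $(0,y_0]$, set
\[
\chi(y)=y^2+\frac1y\int_{2y}^{3y}\psi .
\]
This function is continuous, and $\psi(2y)<\chi(y)\le y^2+\psi(3y)$. We claim that $\int_0 y\,dy/\chi(y)=\infty$. If $\psi(3y_j)\le y_j^2$ along a sequence $y_j\to0$, then each interval $[y_j/2,y_j]$ contributes at least $3/16$. Otherwise $\chi(y)\le2\psi(3y)$ near $0$, and the claim follows from the failure of \eqref{eq:O}.

Let $Y(\varrho)$ solve \eqref{eq:Y} with this $\chi$ and with $Y(1)=y_0$. By the claim, $Y$ is positive on $[1,\infty)$, and $Z(\varrho)=-\int_1^\varrho Y$ tends to $-\infty$.

The complement of a round $\mathbb S^p$ in $\mathbb S^n$ carries the metric
\[
g_0=\cosh^2\!\varrho\; g_{\mathbb S^n}=d\varrho^2+\sinh^2\!\varrho\;g_{\mathbb S^p}+g_{\mathbb S^{k-1}},
\]
where $\varrho\to\infty$ at $\mathbb S^p$. (If $p=0$, we use one of the two ends.) This is $\mathbb H^{p+1}\times\mathbb S^{k-1}$, so $-A_{g_0}=\frac12(g_{\mathbb H^{p+1}}-g_{\mathbb S^{k-1}})$. The negative of the Schouten tensor of $e^{2Z}g_0$ is
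\[
-A_{g_0}+\nabla^2Z-dZ\otimes dZ+\tfrac12|dZ|^2g_0 .
\]
Its eigenvalues with respect to $g_0$ are
\begin{gather*}
\tfrac12(1-Y^2)(1+\chi(Y)),\qquad -\tfrac12(1-Y^2)\quad(k-1\text{ times}),\\
\tfrac12(1-Y)^2-Y(\coth\varrho-1)\quad(p\text{ times}).
\end{gather*}
For $\varrho\ge1$, we have $\coth\varrho-1\le\frac12\le\frac{1-Y}{1+2Y}$. Hence the last eigenvalue is at least $\frac12(1-Y^2)\beta(2Y)$. The eigenvalue vector therefore dominates
\[
\Lambda(\varrho)=\tfrac12(1-Y^2)\,V(\chi(Y),2Y),
\]
which lies in $\Gamma$ because $\chi(Y)>\psi(2Y)$.

We now choose $f$. On $\overline\Gamma$, let
\[
d(\lambda)=\sup\{c\ge0:\lambda-c(1,\dots,1)\in\overline\Gamma\}.
\]
The function $d$ satisfies \eqref{eq:f}, and $d\le\lambda_{\max}$. Let $\delta(\varrho)\in(0,1]$ be the value of $d/\lambda_{\max}$ at $\Lambda(\varrho)$. Since $\delta$ is continuous and positive, and $Z\to-\infty$, the bounded function
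\[
\omega_0(s)=\sup\big(\{0\}\cup\{4e^{2Z(\varrho)}:\varrho\ge1,\ \delta(\varrho)\le s\}\big)
\]
tends to $0$ as $s\to0$. Choose a continuous, concave, increasing function $\omega\ge\omega_0$ on $[0,1]$ with $\omega(0)=0$. Define
\[
f=\lambda_{\max}\,\omega(d/\lambda_{\max})\quad\text{in }\Gamma .
\]
By concavity, $a\,\omega(d/a)$ is nondecreasing in $a$ as well as in $d$. Thus $f$ satisfies \eqref{eq:f}. Since $\lambda_{\max}(\Lambda)\ge\frac14$, we get $f(\Lambda(\varrho))\ge e^{2Z(\varrho)}$.

After a stereographic projection taking $\mathbb S^p$ to $\Sigma$, we have $e^{2Z}g_0=e^{2\underline w}|dx|^2$, where $\underline w$ is a subsolution near $\Sigma$. Moreover,
\[
\underline w=\varrho+Z+O(1)\ge\tfrac34\varrho+O(1)\to\infty .
\]
By Lemma \ref{lem:cmp}, $\Sigma$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Clearly (i) implies (ii). Proposition \ref{pro:conv} shows that (ii) implies (iii). Proposition \ref{pro:sub} and Lemma \ref{lem:cmp} show that (iii) implies (i), and that \eqref{eq:C} implies completeness. Conversely, if $g_{u_\Omega}$ is complete at $\Sigma$, then $w_\Omega$ is unbounded above, and Proposition \ref{pro:conv} gives a profile satisfying \eqref{eq:C}.
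\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Averaging over permutations shows that $\Gamma\subset\Gamma_1$.

We first verify \eqref{eq:O} when $v_k\notin\Gamma$. If $v_k\notin\overline\Gamma$, then $\psi\ge\psi(0)>0$. Let $v_k\in\partial\Gamma$. Then $\sigma_1(v_k)\ge0$, which gives $p\ge1$. Take a linear form $l$ that is positive on $\Gamma$ and vanishes at $v_k$, and average it over the permutations fixing $v_k$. Its first $p+1$ coefficients then equal some $a\ge0$, and the others equal some $b\ge0$. Since $(p+1)a=(k-1)b$ and $l\ne0$, we have $a>0$. Moreover,
\begin{equation}\label{eq:lin}
l(V(\tau,y))=a\Big(\tau-\frac{2py}{1+y}\Big).
\end{equation}
Hence $\psi(y)\ge py$ for $0\le y\le1$, and \eqref{eq:O} follows.

(a) By (F2), $u_\Omega\ge u_{\Omega\cup\Sigma}$, and we may assume that $u=u_\Omega$ is positive. By Proposition \ref{pro:bdd}, $u$ is bounded near $\Sigma$. It is subharmonic, because $\Gamma\subset\Gamma_1$. As $k\ge2$, the set $\Sigma$ is polar, so $u$ has a positive subharmonic extension $u^*$ to $\Omega\cup\Sigma$. By (F2), it suffices to show that $u^*$ is a subsolution. We use an argument of Caffarelli, Li and Nirenberg \cite{CLN}.

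Let $\varphi\in C^2$, and let $u^*-\varphi$ have a strict maximum $0$ over a small closed ball $B$ at its center $x_0\in\Sigma$. Let $h:B\to\R^k$ be a $C^2$ submersion with zero set $\Sigma\cap B$. For $\epsilon>0$, the inequality $u^*-\varphi\le-\epsilon|h|$ cannot hold throughout $B$. Indeed, averaging it over $B_\rho(x_0)$ would give $0\le-c\epsilon\rho+O(\rho^2)$ with $c>0$.

So there is $e\in\R^k$ with $|e|=\epsilon$ such that $u^*-\varphi+e\cdot h$ has a positive maximum over $B$. This maximum is $O(\epsilon)$. It is attained at a point $x_\epsilon\notin\Sigma$, and $x_\epsilon\to x_0$ as $\epsilon\to0$. Apply the subsolution inequality at $x_\epsilon$ and let $\epsilon\to0$. We obtain $f(\lambda(-A^\varphi))\ge1$ at $x_0$.

(b) If some $v_{k_i}\notin\Gamma$, then every solution is bounded near the corresponding component, so no solution is complete. Suppose that all $v_{k_i}$ lie in $\Gamma$. By \eqref{eq:eig}, $t-C$ is a subsolution near each component when $C$ is large. By (F2) and Lemma \ref{lem:cmp}, $w_\Omega\ge-\log r-C'$ there. Thus $g_{u_\Omega}$ is complete.
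\end{proof}

\subsection{Some applications}\label{sub:appl}

\begin{Ex}[The $\sigma_\ell$ equations]
For $f=\sigma_\ell^{1/\ell}$, Theorem \ref{thm:convex} shows that $\Sigma$ is removable whenever $v_k\notin\Gamma_\ell$. Since $2\sigma_2(v_k)=(n-2k+2)^2-n$, the condition for $\ell=2$ is
\[
k\ge\tfrac12(n+2-\sqrt n).
\]
Equality is possible exactly when $n$ is a square, for instance for surfaces in $\R^4$ and for five-dimensional submanifolds of $\R^9$. For even $n$, we have $v_2\in\partial\Gamma_{n/2}$. Hence submanifolds of codimension two are removable for the $\sigma_{n/2}$ equation.

The Ricci equations correspond to the convex cones
\[
\{\lambda:(n-2)\lambda+\sigma_1(\lambda)(1,\dots,1)\in\Gamma_\ell\}.
\]
So Theorem \ref{thm:convex} also contains the nonexistence theorem of \cite{S2}.
\end{Ex}

\begin{Ex}[Counterexamples to the conjecture]\label{ex:counter}
Let $f=\lambda_{\max}+\lambda_{\min}$ on $\Gamma=\{\lambda_{\max}+\lambda_{\min}>0\}$. Then $v_k\in\partial\Gamma$ for every $2\le k\le n$, and $f(V(\tau,y))=\tau$ for $\tau\ge0$ and $0\le y<1$. Thus $y=e^z$ is a profile satisfying \eqref{eq:C}. By Theorem \ref{thm:pair}, if $\Omega$ is bounded, then every $\Sigma$ of codimension at least two is regular, and $g_{u_\Omega}$ is complete at $\Sigma$. One can also check from \eqref{eq:eig} that the cusp metric $(r\log r)^{-2}|dx|^2$ is a subsolution near $\Sigma$.

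If $2\le k<(n+2)/2$, the same conclusion holds for
\[
f=\min\{\lambda_{\max}+\lambda_{\min},\ \sigma_1\},
\]
because $\sigma_1(v_k)>0$. The conjecture therefore fails even for cones contained in $\Gamma_1$.
\end{Ex}

\begin{Ex}[Dependence on $f$]\label{ex:dep}
Let $2\le k\le n-1$ and $c>0$, and let $\Omega$ be bounded. Order the eigenvalues as $\lambda_1\le\dots\le\lambda_n$. For $x\le1$ and $\lambda_n>0$, put
\[
H(x)=1-c\Big(1-\max\Big\{x,\frac{2c}{2c+1}\Big\}\Big)^2,\qquad
F(\lambda)=\lambda_1+\lambda_nH\Big(\frac{\lambda_{n-1}}{\lambda_n}\Big).
\]
Since $H'\ge0$ and $H-xH'\ge0$, the function $F$ is nondecreasing. For $\nu\ge1$, the pair
\[
\Gamma=\{\lambda_n>0,\ F>0\},\qquad f_\nu=\lambda_n^{1-1/\nu}F^{1/\nu}
\]
satisfies \eqref{eq:cone}, \eqref{eq:f} and \eqref{eq:H} with $\alpha=1/\nu$, and $v_k\in\partial\Gamma$. For small $\tau,y\ge0$,
\[
F(V(\tau,y))=\tau-c\,\frac{(1+\tau-\beta(y))^2}{1+\tau}.
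\]
Consequently $\psi(y)=(4c+o(1))y^2$.

Suppose that $\nu>2c$. For $y=Be^{\nu z}$, the value of $F$ in \eqref{eq:R} is $(2\nu-4c+o(1))y^2$ as $z\to-\infty$. So $y$ is a profile when $B$ is large, and it satisfies \eqref{eq:C}. Hence $\Sigma$ is regular and $g_{u_\Omega}$ is complete at $\Sigma$.

Suppose that $\nu<2c$. A profile would satisfy $E'\ge\psi(y)$, which forces $y\to0$ at $-\infty$. It would follow that $E=O(e^{(4c-\epsilon)z})$ for every $\epsilon>0$. But \eqref{eq:Glow} gives $E\ge c_1e^{2\nu z}$ with $c_1>0$, a contradiction. Hence $u_\Omega$ is bounded near $\Sigma$.

For $c=1$, the same $\Sigma$ is thus regular for $f_3$ and not regular for $f_1$.
\end{Ex}

\begin{Rk}[Curved backgrounds]
Let $\Gamma$ be convex and $v_k\in\partial\Gamma$. Then continuous subsolutions are bounded above near a smooth compact submanifold of codimension $k$ in any Riemannian manifold $(N,g)$. Here $W[w]$ is formed with covariant derivatives and contains the additional term $-A_g$.

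To see this, let $s$ be the distance from the center of a small geodesic ball of radius $\rho$. At a maximum point of $w+\log(\rho^2-s^2)$, we have $e^{2w}\le C\rho^2(\rho^2-s^2)^{-2}$, because $f\le f(1,\dots,1)\lambda_{\max}$ on $\Gamma$. This gives (F3) near $\Sigma$. By Weyl's inequalities, \eqref{eq:eig} holds with an error $O(r)$ in each entry when $|y|\le1$. So $m\to-\infty$, as before.

For $0<\epsilon\le1$, choose $\phi$ with
\[
-\phi'=y=(1+e^{-t/4}+\epsilon e^{t/4})^{-1}.
\]
Then $\phi$ is bounded, $\tau\le y/2$, and $y(1-y)\ge r^{1/2}/6$. By \eqref{eq:lin}, the form $l$ is at most $-ar^{1/2}/24+O(r)$ on the eigenvalues of $r^2W[t+\phi]$. This is negative for $t\ge t_0$, with $t_0$ independent of $\epsilon$. Hence $m-\phi$ has no local maximum, and by (M) it is nonincreasing. Letting $\epsilon\to0$ gives
\[
m(t)+t\le m(t_0)+t_0+\int_{t_0}^\infty e^{-\sigma/4}\,d\sigma .
\]
\end{Rk}

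\end{document}
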